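\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Effective Complete Intersection Theorem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellis, Friedgut, and Pilpel conjectured that, for all $n$ and $t$, every
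largest $t$-intersecting family of permutations of $\{1,\dots,n\}$ is a
translate of
$$\cA_k=\{\sigma:\sigma\text{ fixes at least }t+k\text{ of the points }1,\dots,t+2k\}$$
for some $k$. Keller, Kupavskii, Lifshitz, and Sheinfeld proved this for
all $n$ above an unspecified constant. We prove it for every $n$ and every
$t\le n-10^4$, and for every $t$ once $n\ge10^9$. The proof uses a
compression in place of spread approximations and is independent of the
earlier proofs.
\end{abstract}
\maketitle

\section{Introduction}

The Erd\H os--Ko--Rado theorem \cite{EKR} bounds the size of a family of
$r$-subsets of $[n]$ in which every two members meet. Ahlswede and
Khachatrian \cite{AK} found the exact answer when every two members must
share $t$ elements: the maximum is attained by the $r$-sets having at least
$t+k$ elements in $[t+2k]$, for a suitable $k$.

We study the same question in the set $\Sigma_n$ of permutations of $[n]$.
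A family $\cF\subseteq\Sigma_n$ is \emph{$t$-intersecting} if every two of
its members take the same value at $t$ or more points. For
$0\le k\le(n-t)/2$, an example is
$$\cA_k=\{\sigma\in\Sigma_n:\sigma\text{ fixes at least }t+k\text{ points of }[t+2k]\}.$$
The translates $\sigma\cA_k\tau$ are called \emph{Frankl families}.

\begin{conjecture}[\cite{EFP}]\label{conj}
For all $1\le t\le n$, every $t$-intersecting family in $\Sigma_n$ of
maximum size is a Frankl family.
\end{conjecture}

Saengrungkongka \cite{Sae} proved the conjecture for
$t\le n-n^{5/7+\varepsilon}$ and $n>n_0(\varepsilon)$. Keller, Kupavskii,
Lifshitz, and Sheinfeld \cite{KKLS} then proved it for all $t$ and $n>n_0$,
without giving a value of $n_0$. We prove it outside an explicit finite set
of pairs $(n,t)$.

\begin{theorem}\label{thm:main}
Let $1\le t\le n$, and suppose that at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
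\item $t\le n-10^4$;
\item $t\le n-120$ and $n\ge10(n-t+1)^2$;
\item $n\ge10^9$.
\end{enumerate}
Then every $t$-intersecting family $\cF\subseteq\Sigma_n$ satisfies the
following.
\begin{enumerate}
\item $|\cF|\le\max_k|\cA_k|$.
\item If $\cF$ lies in no Frankl family, then $|\cF|<0.99\max_k|\cA_k|$.
\end{enumerate}
\end{theorem}

The gain over \cite{KKLS} is that the ranges are explicit. We do not prove
Conjecture~\ref{conj} in the remaining cases; Remark~\ref{rem:end} describes
the obstacle. For very large $n$, the constant $0.99$ in (b) is weaker than
the sharp constant $1-1/e+o(1)$ of \cite{Sae,KKLS}.

\subsection{Previous Work and Context}
Frankl and Deza \cite{DF} proved the bound for $t=1$, and also when $n$ is
large in terms of $n-t$. The extremal families for $t=1$ were found in
\cite{CK,LM}, and the case $t=2$ was settled in \cite{MR,CDFL}. Ellis,
Friedgut, and Pilpel \cite{EFP} treated fixed $t$ and large $n$ by
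representation theory, and Ellis \cite{Ell} proved stability in that range.
Kupavskii and Zakharov \cite{KZ} reached $t\le cn/\log^2n$ by spread
approximations. Keller, Lifshitz, Minzer, and Sheinfeld \cite{KLMS} reached
$t\le cn$ by hypercontractivity; see \cite{WL} for results in the explicit
range $n\ge400t$. The papers \cite{Kup,Sae,KKLS} go beyond $t=n/2$. All
three use spread approximations and assume that $n$ is sufficiently large.

Our compression is built on the fixing operation of Cameron and Ku
\cite{CK}. Ku and Renshaw \cite{KR} and Meagher and Purdy \cite{MP} used a
version of it for families whose members share $t$ \emph{cycles}. That
property is preserved by their operation, whereas $t$-intersection is not.
We also use Frankl's description of shifted families by walks \cite{Fra},
and the idea of sorting these walks by where they reach their extreme
\cite{FLST}. The step from ``mostly contained'' to ``contained'' is the one
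used in \cite{Ell,Kup,Sae}.

\subsection{Proof Outline}
We compress a maximal family at one pair $(i,j)$ after another, until any
two members share $t$ fixed points. A compression loses a member only when
two members differ by a $3$-cycle and none of the three permutations
between them is in the family. We call such a pair an empty hexagon.

The main new step is Proposition~\ref{prop:average}. If the members of an
empty hexagon avoid at least two of the pairs already compressed, then its
losses are outweighed, on average over $(i,j)$, by new members. Hence only
the other members, which we call shallow, can cause a net loss.

We next show that the shallow members soon become rare. When $n$ is large
compared with $(n-t)^2$, this follows by comparing with the problem on fewer
points. Otherwise we enclose the permutation matrices of the family in a
Euclidean ball and show that well-chosen compressions shrink the ball.

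Thus a nearly extremal family stays nearly extremal. At the end it is
described by a set system, and after shifting it lies in a Frankl family.
We then undo the shifts and compressions one at a time.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} collects notation and estimates for Frankl
families. Section~\ref{sec:comp} develops the compression, and
Section~\ref{sec:loss} bounds its total loss. Section~\ref{sec:stab} treats
shifted families and the undoing steps. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Convention}
We identify $\sigma\in\Sigma_n$ with its set of \emph{cells}
$(i,\sigma(i))\in[n]^2$. Rows and columns of $[n]^2$ are \emph{lines}, and
two cells \emph{touch} if some line contains both. A \emph{partial
permutation} is a set of cells of which no two touch, and its
\emph{completions} are the permutations containing it. We write $K+x$ and
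$K-x$ for adding and removing a cell. To \emph{switch} two cells
$(a,a'),(b,b')$ of a permutation is to replace them by $(a,b'),(b,a')$.

Put $u=n-t$; we allow $0\le u\le n$. Let $X(n,u)$ be the maximum size of a
$t$-intersecting family in $\Sigma_n$, and let $M=M(n,u)=\max_k|\cA_k|$. We
work in two cases, each with its own constants:
\begin{itemize}
\item[(W)] $u\ge9900$. Here $\alpha=0.95$ and $\beta=0.105$.
\item[(N)] $u\ge4$, $n\ge10(u+1)^2$, and either $u\ge120$ or $n\ge10^9$.
Here $\alpha=0.85$ and $\beta=0.61$.
\end{itemize}

A Frankl family $\cA$ with parameter $k$ consists of the permutations that
miss at most $k$ cells of its \emph{core} $C$, a partial permutation of size
$N=t+2k$. We put $m=u-k$ and $z=u-2k$. The cells that touch no core cell are
\emph{free}; they form a $z\times z$ block. A member is \emph{extreme} if it
misses exactly $k$ core cells. It then consists of $N-k$ core cells and a
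permutation of an $m\times m$ block. We call $\cA$ \emph{large} if
$|\cA|\ge0.9M$.

\subsection{Bounds on Frankl Families}
Let $B_k=B_k(n)=\binom{n-u+2k}{k}(u-k)!$.

\begin{lemma}\label{lem:sizes}
\begin{enumerate}
\item If $u\ge4$, then $B_k/3\le|\cA_k|\le B_k$. Also
$B_k/B_{k-1}\ge t/(k(u-k+1))$, and $B_k(n')\le(n'/n)^kB_k(n)$ for
$u\le n'\le n$.
\item A free cell of a Frankl family $\cA$ lies in at most $|\cA|/m$
members. If $u\ge1$, then $M(n-1,u-1)\le2M/u$ and
$M(n,u-j)\le(11/u)^jM$ for $0\le j\le u$.
\item In case (N), $B_k/B_{k-1}\ge39$ for all $k\ge1$, and
$\sum_{k<\lfloor u/2\rfloor}B_k\le0.08M$. In particular a Frankl family of
size greater than $0.08M$ has $z\le1$ and size $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
At least a third of the permutations of $m\ge2$ points are derangements.
This gives the lower bound in (a), and the rest of (a) is immediate. Part
(c) follows from (a) and $k(u-k+1)\le(u+1)^2/4$.

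For (b), take a member containing a free cell $x$, and fix $t+k$ of its core
cells. Switching $x$ with any of the other $m-1$ cells gives a member from
which the original can be recovered. This proves the first claim, and the
second follows as $m\ge u/2$. Some core cell of any Frankl family with
nonempty core lies in at least half of its members, so
$M(n,u-1)\le2M(n-1,u-1)\le4M/u$. Iterate this and use
$u!/(u-j)!\ge(u/e)^j$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\cA$ be a large Frankl family, in case (W) or (N). At most
$0.001|\cA|$ members are not extreme, and each core cell is missed by at
most $0.001|\cA|$ members. Moreover, the following hold.
\begin{enumerate}
\item If $\sigma\notin\cA$, then at least $\beta|\cA|$ members meet $\sigma$
in fewer than $t$ cells. In case (N), at least $0.9|\cA|$ do so if $\sigma$
contains no free cell.
\item Let $Q\subseteq C$ with $|Q|\le2k+2$. Let $E$ be a set of free cells
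covered by two partial permutations and two further cells. Then at least
$\beta|\cA|$ extreme members contain $Q$ and avoid $E$.
\item Let $\rho_1,\rho_2$ be extreme members and $f,f'$ be cells. Then at
least $\beta|\cA|$ extreme members meet each $\rho_i$ in exactly $t$ cells
and contain precisely those of $f,f'$ that lie in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j$ count the members missing exactly $j$ core cells. Inserting a new
point into a cycle shows that, for $1\le j\le k$ and $z+j\ge2$,
$$\frac{a_{j-1}}{a_j}\le\frac{j}{(N-j+1)(z+j-1)}\le\frac4n.$$
Here we used that the two factors in the denominator have sum $n$ and are at
least $j/2$. If $z=0$, then $a_0=1$, $a_1=0$ and $a_2=\binom n2$. So in all
cases at most a $5/n$ fraction of the members are not extreme.

A core cell is missed by at most a $k/N$ fraction of the members, which is
less than $0.001$ in case (N). In case (W) we claim that $k/N\le1.114/m$.
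Suppose that $k\ge1$, and take distinct $c,c'\in C$. The members missing $c$
and containing $c'$ lie in the Frankl family with core $C-c-c'$, for which
$c'$ is free. By Lemma~\ref{lem:sizes}(b),
$$0.999\,\frac{k(N-k)}{N(N-1)}\le\frac1{0.9m}.$$
Since $N\ge2k$, this first gives $k/N\le2.3/m$, and then the claim because
$m\ge4950$.

\emph{Parts (a) and (b) in case (W).} A random extreme member contains $q$
given core cells, where $q\le2k+2$, with probability at least
$(1-k/(N-q))^q\ge e^{-1.117q/m}$. Condition on the set of missed core cells.
What remains is a random permutation of an $m\times m$ block avoiding these
$k$ cells.

If at most five cells in each line of the block are forbidden, then a random
admissible permutation contains a given cell with probability at most
$1/(m-10)$. Indeed, that cell can be switched admissibly with at least
$m-11$ others, and each switch can be undone uniquely. So forbidding $h$
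further cells, one at a time, costs a factor of at least $e^{-1.003h/m}$.

For (b) we have $q+h\le2m+4$. For (a), require $k+1$ core cells missed by
$\sigma$, and forbid the at most $m$ cells of $\sigma$ in the block. The
resulting members meet $\sigma$ in at most $N-2k-1=t-1$ cells, and again
$q+h\le2m+4$. Either way the proportion is at least
$0.999e^{-2.235}>0.105$.

\emph{Parts (a) and (b) in case (N).} Now $z\le1$ and $k\ge2$. A random
member is extreme and contains $q\le u+k+2$ given core cells with
probability at least $1-5/n-qk/N\ge0.92$. Given the missed core cells, it
contains the free cell, if there is one, with probability at most $1/3$.
This proves (b). In (a), if $\sigma$ misses more than $u+k$ core cells, then
it meets every member in fewer than $t$ cells. Otherwise require all the
core cells missed by $\sigma$, and forbid the free cell if $\sigma$ contains
it.

\emph{Part (c).} Apply (b). Put in $Q$ the core cells missed by $\rho_1$ or
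$\rho_2$, and a core cell touching each non-free cell among $f,f'$. Let $E$
consist of the free cells of $\rho_1\cup\rho_2\cup\{f,f'\}$.
\end{proof}

\begin{corollary}\label{cor:absorb}
In case (W) or (N), a $t$-intersecting family that contains more than
$(1-\beta)|\cA|$ members of a large Frankl family $\cA$ is contained in
$\cA$.
\end{corollary}

\subsection{Shifted Families}
A \emph{complex} is a family $\cD\subseteq2^{[n]}$ that is closed under
taking subsets and satisfies $|S\cup S'|\le u$ for all $S,S'\in\cD$. The
\emph{support} of a permutation is the set of points it moves. The family
$\cF(\cD)$ of permutations with support in $\cD$ is $t$-intersecting.

For $i<j$, the usual \emph{shift} replaces $j$ by $i$ in each set for which
this gives a new set of the same size. It maps complexes to complexes and
preserves the number of sets of each size. Finitely many shifts lead to a
\emph{shifted} complex, one that no shift changes \cite{Fra}. For
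$S\subseteq[n]$ and $0\le z\le n$, put
$$\phi_S(z)=z+2\,|S\setminus[z]|.$$

\begin{lemma}\label{lem:walk}
If $\cD$ is a shifted complex and $S,S'\in\cD$, then
$\phi_S(z)+\phi_{S'}(z)\le2u$ for some $z$. In particular, there are $z,k$
with $z+2k=u$ and $|S\setminus[z]|\le k$.
\end{lemma}

\begin{proof}
Form a bipartite graph between the disjoint union $S\sqcup S'$ and $[n]$ by
joining $s$ to $1,\dots,s$. A matching yields two disjoint sets of $\cD$, so
it has at most $u$ edges. By K\H onig's theorem there is a vertex cover of
size at most $u$. Let $z$ be the largest element of $S\sqcup S'$ outside the
cover, or $0$ if there is none. Then
$z+|S\setminus[z]|+|S'\setminus[z]|\le u$. For the last claim take $S'=S$,
and increase $z$ by one if $u-z$ is odd.
\end{proof}

\section{Compression}\label{sec:comp}

\subsection{Fibers and Hexagons}
Fix a cell $x=(i,j)$. The \emph{mark} of a permutation $\sigma$ is the cell
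$(\sigma^{-1}(j),\sigma(i))$. Its \emph{base} $\sigma^x$ is $\sigma$ if
$x\in\sigma$, and otherwise is obtained by switching the two cells of
$\sigma$ that touch $x$. The base contains both $x$ and the mark. The
\emph{fiber} of a permutation $\rho\ni x$ is the set of permutations with
base $\rho$. It consists of $\rho$ and, for each $e\in\rho-x$, the
permutation $\rho_e$ obtained by switching $x$ and $e$. Two permutations
share a cell touching $x$ exactly when their marks touch. Therefore
\begin{equation}\label{eq:touch}
|\sigma\cap\tau|<|\sigma^x\cap\tau^x|
\quad\text{unless the marks of $\sigma$ and $\tau$ touch.}
\end{equation}

\begin{definition}
Let $T$ be a partial permutation. A cell is \emph{open} if it touches no
cell of $T$. Let $\Gamma_T$ consist of $T$ and the open cells, and write
$\ip K{K'}=|K\cap K'\cap\Gamma_T|$. A \emph{$T$-family} is a family in which
$\ip\sigma\tau\ge t$ for all members $\sigma,\tau$.
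\end{definition}

Every $T$-family is $t$-intersecting, and for $T=\emptyset$ the two notions
agree. If $T$ is the identity, then a maximal $T$-family is $\cF(\cD)$ for a
complex $\cD$. Note that two distinct touching cells of $\Gamma_T$ are both
open.

For the rest of this section, $\cF$ is a nonempty maximal $T$-family. Thus
$\pi$ is a member if and only if $\ip\pi\tau\ge t$ for all members $\tau$. A
fiber is \emph{good} if its base is a member. It is \emph{bad} if it is not
good and contains exactly two members.

\begin{lemma}\label{lem:fiber}
A fiber with three or more members is good. For each $x$, there are at most
$2X(n-1,u-1)$ bad fibers.
\end{lemma}

\begin{proof}
Suppose that three permutations $\rho_e$ are members, and let $\tau\in\cF$.
Only two cells of $\tau$ can touch $x$, and the sets $\rho_e\setminus\rho$
are disjoint. So one of the three satisfies $\rho_e\cap\tau\subseteq\rho$.
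Hence $\rho\in\cF$.

Divide the bad fibers into two classes, according to whether their two marks
$(a,a'),(b,b')$ have $(a-b)(a'-b')>0$. Only $(a,b')$ and $(b,a')$ touch both
marks, and this pair is in the other class. By \eqref{eq:touch}, the bases
in one class are $(t+1)$-intersecting. They all contain $x$, which gives the
bound.
\end{proof}

A \emph{hexagon} is a pair of members $\sigma,\sigma'$ whose intersection
$I$ has size $n-3$. Their other six cells form a cycle of touching cells in
a $3\times3$ block, and they split into three \emph{opposite pairs}. The
remaining three cells of the block are \emph{chords}. Each opposite pair,
together with one chord, completes $I$ to a permutation called a
\emph{middle}. If $x$ is a chord, then $\sigma$ and $\sigma'$ lie in the
fiber of the middle containing $x$. Conversely, the two members of a bad
fiber form a hexagon with chord $x$.

A \emph{witness} for the hexagon is a member $\tau$ with $\ip I\tau<t$. It
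must meet both $\sigma\setminus I$ and $\sigma'\setminus I$ within
$\Gamma_T$. Hence it contains exactly two of the six cells. These form an
opposite pair inside $\Gamma_T$, which we call the \emph{type} of $\tau$,
and $\ip I\tau=t-1$. It follows that a middle is a member exactly when every
witness has the type of that middle. So three, one or none of the middles
are members, according as there are no witnesses, witnesses of one type, or
witnesses of at least two types. In the last case the hexagon is
\emph{empty}.

\begin{lemma}\label{lem:empty}
All nine cells in the block of an empty hexagon are open. Each member lies
in at most $u(u+2)/3$ empty hexagons.
\end{lemma}

\begin{proof}
The four cells of two witness types lie in $\Gamma_T$ and form two touching
pairs, so they are open. They meet all six lines of the block.

Suppose that $\sigma$ lies in an empty hexagon. A witness $\tau$ satisfies
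$\ip\sigma\tau=t$. Let $U$ be the set of the $u$ cells of $\sigma$ outside
$\tau\cap\Gamma_T$. Call $\sigma'$ a partner if $\{\sigma,\sigma'\}$ is an
empty hexagon.

A cell $(a,b')\notin\sigma$ lies in at most one partner. Indeed, let
$(a,a'),(b,b')\in\sigma$. Then $\sigma$ and all such partners lie in one
fiber for the cell $(b,a')$, and this fiber is not good.

A partner with $\sigma\setminus\sigma'\subseteq U$ uses three of the
$u(u-1)$ cells outside $\sigma$ in the block spanned by $U$. Every other
partner must contain one of the at most $u$ cells of $\tau\setminus\sigma$.
So there are at most $u(u-1)/3+u$ partners.
\end{proof}

\subsection{Compression at One Cell}
An \emph{edge} of $\cF$ is a partial permutation of size $n-2$ whose two
completions are both members. A partial permutation cannot meet both
diagonals of a $2\times2$ block. So for any edge $J$ and partial permutation
$K$, some completion $\sigma$ of $J$ has $\sigma\cap K=J\cap K$. Hence
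\begin{equation}\label{eq:edges}
\ip K{K'}\ge t\quad\text{whenever each of $K,K'$ is a member or an edge.}
\end{equation}

\begin{lemma}\label{lem:valid}
Let $x=(i,j)$ be open. The completions of the following partial permutations
form a $(T+x)$-family:
\begin{enumerate}[label=(\roman*)]
\item the bases $\sigma^x$ of members $\sigma$;
\item the edges with no cell touching $x$;
\item the sets $I+(a,b')$, where $a\ne i$, $b'\ne j$, and both $I+(a,j)$ and
$I+(i,b')$ are edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Gamma_{T+x}$ is obtained from $\Gamma_T$ by deleting the cells
that touch $x$, other than $x$ itself. We check that any two of the listed
sets share $t$ cells of $\Gamma_{T+x}$.

Let $\sigma,\tau$ be members. Their common cells not touching $x$ lie in
both bases. If one common cell in $\Gamma_T$ touches $x$, then $x$ replaces
it. If two do, then the common mark is open and replaces the second.

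If $J$ is as in (ii), then $J\cap\tau\subseteq\tau^x$. So \eqref{eq:edges}
handles $J$ against the sets in (i) and (ii).

Finally let $I$ be as in (iii); no cell of $I$ touches $x$. By
\eqref{eq:edges}, $\ip IJ\ge t$ for $J$ as in (ii). If $I'$ is also as in
(iii), compare $I+(a,j)$ with the edge formed by $I'$ and a cell in row $i$.
This gives $\ip I{I'}\ge t$. For a member $\tau$, either $\ip I\tau\ge t$, or
$\ip I\tau=t-1$ and both $(a,j)$ and $(i,b')$ lie in $\tau\cap\Gamma_T$. In
the latter case $(a,b')$ is open and lies in $\tau^x$.
\end{proof}

\begin{definition}
The \emph{compression} $\cF^x$ is a maximal $(T+x)$-family containing the
family of Lemma~\ref{lem:valid}, chosen arbitrarily.
\end{definition}

By (i) and (ii), $\cF^x$ contains all bases of members and all members in
good fibers. By maximality, it also contains the base of each of its own
members.

\begin{lemma}\label{lem:inject}
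Let $x$ be open. Discard one member from each empty hexagon with chord $x$.
The remaining members inject into $\cF^x$ so that
\begin{enumerate}
\item the image of $\sigma$ misses every cell of $T$ that $\sigma$ misses;
\item every image containing $x$ is the base of a member of $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map each member in a good fiber to itself. In every other fiber that
contains a member, map one remaining member $\rho_e$ to the base $\rho$.
Here $e\notin T$, since otherwise $\rho_e\cap\Gamma_T\subseteq\rho$ and the
fiber would be good. So (a) holds for these members.

It remains to map the second member of a bad fiber $\{\rho_e,\rho_{e'}\}$
whose hexagon is not empty. Write $e=(a,a')$ and $e'=(b,b')$. The middles
are $\rho$ and
$$\mu=I+(a,j)+(i,b')+(b,a'),\qquad \mu'=I+(b,j)+(i,a')+(a,b').$$
Exactly one of them is a member, say $\mu$. Then $I+(a,j)$ and $I+(i,b')$
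are edges, so $\mu'\in\cF^x$ by (iii). Map the second member to $\mu'$.

Witnesses exist, and each contains $(a,j)$ and $(i,b')$ and so has mark
$f=(a,b')$. In particular $(a,j)$ is open. Each cell of $\mu'\setminus I$
therefore touches an open cell and is not in $T$. This gives (a).

Since $\mu'$ is not a member and does not contain $x$, it differs from all
the earlier images. Suppose that another bad fiber gave the same $\mu'$,
with $I_1,f_1$ in place of $I,f$. Both $I+f$ and $I_1+f_1$ consist of the
cells of $\mu'$ not touching $x$, and $f_1\ne f$. A witness $\tau$ for the
first hexagon does not contain its own mark $f$, so
$\ip{I_1}\tau\le\ip I\tau<t$. Then $\tau$ is a witness for the second
hexagon and has mark $f_1$, a contradiction.
\end{proof}

\subsection{Averaging over the Cell}
Given $T_0\subseteq T$, call a permutation \emph{deep} if it misses at least
two cells of $T_0$, and \emph{shallow} otherwise.

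\begin{proposition}\label{prop:average}
Let $r=n-|T|\ge1$ and $T_0\subseteq T$.
\begin{enumerate}
\item For some open $x$, the family $\cF^x$ has at least as many deep
members as $\cF$.
\item If $\cF$ has $s$ shallow members, then for some open $x$ we have
$|\cF^x|\ge|\cF|-\frac{u(u+2)}{2r^2}\,s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:empty}, the two members of an empty hexagon are both deep
or both shallow. Let $h$ be the number of deep empty hexagons. There are at
most $u(u+2)s/6$ shallow ones. Summed over the $r^2$ open cells,
Lemma~\ref{lem:inject} discards three members for each empty hexagon. So
both parts follow if we find $3h$ pairs $(x,\pi)$ such that $\pi$ is a deep
member of $\cF^x$, contains $x$, and has no member of $\cF$ in its fiber. We
will find $4h$.

\emph{Construction.} Take a deep empty hexagon with intersection $I$, and
fix two of its witness types. Choose one of its members $\sigma$, and call
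the other $\sigma'$. Write $\sigma\setminus I=\{x,y,w\}$, where $x$ and $y$
belong to the two fixed types, in either order. Choose a cell $c\in T_0$
missed by $\sigma$. In all there are at least $8$ choices. Let $\bar x,\bar
y$ be the cells opposite to $x,y$. Let $\tau_x\ni x,\bar x$ and
$\tau_y\ni y,\bar y$ be witnesses.

The cell $\bar x$ touches $y$. If they share a row, let $g$ be the cell of
$\sigma$ in the row of $c$. Otherwise let $g$ be the cell of $\sigma$ in the
column of $c$. In both cases $g\in I\setminus\Gamma_T$. Let $\pi$ be
obtained from $\sigma$ by switching $y$ and $g$.

The permutations $\sigma$ and $(\sigma')^x$ are the two completions of
$I+x$, so $I+x$ is an edge of $\cF^x$. Since $\pi$ contains $I+x-g$,
maximality and \eqref{eq:edges} give $\pi\in\cF^x$. Also $\pi$ misses the
same cells of $T$ as $\sigma$, so it is deep.

One of the two new cells of $\pi$ lies outside $\Gamma_T$. The other lies on
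the line through $y$ and $\bar x$ and differs from both, so it is in neither
witness. Hence
\begin{equation}\label{eq:pi}
x\in\tau_x,\quad\ip\pi{\tau_x}\le t,\qquad\qquad
x\notin\tau_y,\quad\ip\pi{\tau_y}\le t-1.
\end{equation}
The second half shows that $\pi\notin\cF$. Any other permutation in the
fiber of $\pi$ loses $x$ and gains only cells that touch $x$. By the first
half, it is not a member either.

\emph{Multiplicity.} We show that a pair $(x,\pi)$ arises at most twice. Fix
$\tau_x,\tau_y$ satisfying \eqref{eq:pi}. Consider any hexagon and choices
that produce $(x,\pi)$, and denote the data by $I_1,\sigma_1,y_1$, and so on.

Since $I_1\cap\Gamma_T\subseteq\pi-x$, both $\tau_x$ and $\tau_y$ are
witnesses for this hexagon. Since $\sigma_1\cap\Gamma_T\subseteq\pi+y_1$, we
have $y_1\in\tau_y$. So their types are $\{x,\bar x_1\}$ and
$\{y_1,\bar y_1\}$. The cycle of the hexagon begins
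$$x,\quad\bar y_1\in\tau_y,\quad w_1\in\pi,\quad\bar x_1\in\tau_x,\quad
y_1\in\tau_y,$$
and it moves alternately along rows and columns. Once we know whether the
first move is along a row or a column, all these cells are determined. So
are $\sigma_1=\pi^{y_1}$, the hexagon, $g_1$ and $c_1$. Hence there are at
least $8h/2=4h$ pairs.
\end{proof}

\section{Bounding the Loss}\label{sec:loss}

A \emph{compression sequence} starts from a maximal $t$-intersecting family
$\cF_0$ and $T=\emptyset$. At each step we compress at an open cell and add
this cell to $T$, which gives $\cF_1,\dots,\cF_n$. After relabeling the
columns, $\cF_n=\cF(\cD)$ for a complex $\cD$.

\subsection{A Rough Bound}

\begin{lemma}\label{lem:rough}
For all $0\le u\le n$, we have $X(n,u)\le(u+2)^2\sum_kB_k$.
\end{lemma}

\begin{proof}
Let $\cF$ be $t$-intersecting. Extend each member to $\Sigma_{n+2}$ by
transposing two new points $a,b$. With $T=T_0=\{(a,a),(b,b)\}$ and the same
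$t$, we get a $T$-family whose members are all deep. Enlarge it to a maximal
one, and apply Proposition~\ref{prop:average}(a) until no cell is open.

After relabeling, at least $|\cF|$ members move both $a$ and $b$, and any
two members share $t$ fixed points. Remove $a,b$ from the supports of these
deep members. The resulting sets generate a complex on $[n]$, which we may
shift without changing the number of sets of each size. By
Lemma~\ref{lem:walk}, $|\cF|\le\sum_k\binom{t+2k}k(u-k+2)!$.
\end{proof}

Put $c(u)=\sup_{n\ge u}X(n,u)/M(n,u)$. For $u\ge4$,
Lemmas~\ref{lem:sizes}(a) and~\ref{lem:rough} give $1\le c(u)\le2(u+2)^3$.

\subsection{Permutations in a Euclidean Ball}
Let $P_\sigma$ be the matrix of $\sigma$, and let $\|\cdot\|$ be the
Euclidean norm on matrices. Call an entry of a matrix \emph{light} if it is
at most $1/8$, and \emph{heavy} otherwise. A line is light if all its
entries are light.

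\begin{lemma}\label{lem:ball}
Let $u\ge9900$, $u\le n\le u^2/10$ and $D\le u$. Let $p$ be a nonnegative
$n\times n$ matrix with row sums at most $1$, and let
$\cB=\{\sigma:\|P_\sigma-p\|^2\le D\}$.
\begin{enumerate}
\item $|\cB|\le e^{0.017u}(u/4)^{D-u}M$.
\item If $p$ has at most $u/150$ light rows, then $|\cB|\le M/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each light cell of $\sigma$ contributes at least $49/64$ to
$\|P_\sigma-p\|^2$. So members of $\cB$ have at most $4u/3$ light cells. Let
$N_\ell$ count those with exactly $\ell$. Put $y=\ell$ if $\ell\ge2u/3$, and
$y=u/4$ otherwise; then $\ln y\ge7.8$. With $\gamma=8y^{1/4}$, convexity
gives $y^{2a}\le1+\gamma a$ for $0\le a\le1/8$.

Let $q_i=\sum_jp_{ij}^2$. Then
$\|P_\sigma-p\|^2=\sum_i(1+q_i-2p_{i\sigma(i)})$, so
$$N_\ell\le y^D\sum_\sigma\prod_iy^{2p_{i\sigma(i)}-1-q_i},$$
where $\sigma$ ranges over the permutations with $\ell$ light cells. Fix the
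heavy cells of $\sigma$. Summed over the completions, the product of
$y^{2p_{ij}}$ over the light cells is at most
$\sum_h\binom\ell h\gamma^h(\ell-h)!\le e^\gamma\ell!$.

Let $w$ be the number of light rows, and let $1\le\lambda\le1.05$. Put
$\lambda_i=1$ for light rows and $\lambda_i=\lambda$ for the others. Summing
over the heavy cells independently in each row gives
$$N_\ell\le y^{D-\ell}\,\ell!\,e^\gamma\lambda^{w-\ell}\prod_iF_i,\qquad
F_i=\lambda_iy^{-q_i}+\sum_{j:\,p_{ij}>1/8}y^{2p_{ij}-1-q_i}.$$

\emph{Bounding $F_i$.} For a light row, $F_i\le1$. Otherwise let $a>1/8$ be
the largest entry of the row, and put $g(v)=y^{-(1-v)^2}$. Then
$F_i\le\lambda y^{-a^2}+\sum g(p_{ij})$, summed over the heavy entries. The
function $g(v)/v$ is increasing on $[1/8,1/2]$. So this sum is at most
$g(a)/a$ if $a\le1/2$, and at most $g(a)+y^{-a^2}$ if $a\ge1/2$. This gives
the following bounds, each of which is less than $1$.
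$$\begin{array}{ll}
1/8<a\le1/4:&F_i\le1.05y^{-1/64}+4y^{-9/16},\\
1/4\le a\le1/2:&F_i\le1.05y^{-1/16}+2y^{-1/4},\\
1/2\le a\le3/4:&F_i\le2.05y^{-1/4}+y^{-1/16},\\
3/4\le a\le7/8:&F_i\le2.05y^{-9/16}+y^{-1/64}.
\end{array}$$
If $a=1-v\ge7/8$, then only one entry is heavy, and
$$\ln F_i\le-v^2\ln y+\frac\lambda y(1+\gamma v)
\le\frac\lambda y+2.3y^{-3/2}.$$
Altogether,
\begin{equation}\label{eq:Nl}
N_\ell\le(u/4)^{D-u}\,y^{u-\ell}\,\ell!\,\lambda^{w-\ell}\,e^{\lambda n/y+R},
\qquad R=8y^{1/4}+2.3ny^{-3/2}.
\end{equation}

\emph{Comparison with $M$.} Let $f(v)=v^ue^{t/v-v}$. On $v\ge u/2$, its
maximum is at the larger root $v_0$ of $v(u-v)=t$. Put $k_0=u-v_0$ and
$k=\lfloor k_0\rfloor$. Since $j!\ge v_0^je^{-v_0}$ for all $j$,
$$B_k\ge\frac{t^k}{k!}\,v_0^{u-k}e^{-v_0}
=\frac{k_0^ke^{-k_0}}{k!}\,f(v_0)\ge\frac{f(v_0)}{e^2\sqrt u}.$$
Hence $f(v)\le3e^2\sqrt u\,M$ for all $v\ge u/2$.

Suppose that $\ell<2u/3$, and take $\lambda=1$. Then $R\le0.025u$ and
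$\ell!\le e\sqrt u\,y^\ell$. Also $y^ue^{n/y}\le e^{1-0.086u}f(u)$. By
\eqref{eq:Nl}, these $\ell$ contribute at most $e^{-0.05u}(u/4)^{D-u}M$ in
total.

Suppose that $\ell\ge2u/3$. Then $R\le0.013u$, and
$y^{u-\ell}\ell!\,e^{n/y}\le e^{5/2}\sqrt\ell\,f(\ell)\le313uM$. With
$\lambda=1$, these $\ell$ contribute at most $e^{0.016u}(u/4)^{D-u}M$ in
total, which proves (a). If $w\le u/150$, take $\lambda=1.05$ instead. This
multiplies the bound by $1.05^{w-\ell}e^{0.05n/y}\le e^{-0.024u}$, which
proves (b).
\end{proof}

\subsection{Choosing the Compressions}

\begin{proposition}\label{prop:loss}
Let $\cF_0$ be a maximal $t$-intersecting family.
\begin{enumerate}
\item In case (W), put $c^*=\max(c(u-1),c(u))$. If $|\cF_0|>M/2$, then some
compression sequence has $|\cF_l|\ge|\cF_0|-0.032c^*M$ for all $l$.
\item In case (N), if $|\cF_0|\ge0.99M$, then some compression sequence has
$|\cF_l|\ge0.85M$ for all $l$.
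\end{enumerate}
\end{proposition}

\begin{proof}
Each sequence has a first phase, described below, during which ``shallow''
refers to the current $T$. We then fix $T_0$ to be the current $T$ and
finish using Proposition~\ref{prop:average}(a). All later families are at
least as large as the deep part of the family at the end of the first phase.

\emph{Case (W) with $n\le u^2/10$.} The matrices of the members are at
pairwise distance at most $\sqrt{2u}$. By Jung's theorem \cite{Jung}, the
smallest ball containing a finite Euclidean set of diameter $d$ has radius
at most $d/\sqrt2$, and its center lies in the convex hull of the set. So
there is a doubly stochastic matrix $p$ with $\|P_\sigma-p\|^2\le u$ for all
$\sigma\in\cF_0$.

By Lemma~\ref{lem:ball}(b) and its transpose, $p$ has
$s=\lfloor u/150\rfloor$ light rows and $s$ light columns. Pair them to get
cells $x_1,\dots,x_s$, and compress at these cells in turn.

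Let $\Pi\sigma$ be the result of taking the base of $\sigma$ at each of
$x_1,\dots,x_s$. These operations commute: after relabeling, they delete $s$
points from the cycles of $\sigma$. When taking bases at $x_l$, replace the
entries of $p$ in the two lines through $x_l$ by $0$, and put $1$ at $x_l$.
This lowers $\|P_\sigma-p\|^2$ by at least
$\min(49/64,\,2\cdot49/64-1)>1/2$. So Lemma~\ref{lem:ball}(a) gives
$$|\Pi\cF_0|\le e^{0.017u}(u/4)^{-s/2}M\le e^{-0.008u}M.$$

Follow the members of $\cF_0$ through the $s$ compressions. Those in good
fibers stay as they are. In any other fiber, one is replaced by the base and
at most one is dropped. By Lemmas~\ref{lem:fiber} and~\ref{lem:sizes}(b),
the total number dropped is at most
$$2sX(n-1,u-1)\le\frac{4s}u\,c^*M\le0.027c^*M.$$
The survivors are distinct and keep their images under $\Pi$. At most $1+sn$
shallow permutations have a given image. So at most $0.001M$ survivors are
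shallow, as required.

\emph{Case (W) with $n>u^2/10$.} Use Proposition~\ref{prop:average}(b), with
$T_0=T$, for $\lfloor n/20\rfloor$ steps. Let $0\le\delta\le n/40$ be an
integer, and put $\theta=1-\delta/n$. By Lemma~\ref{lem:sizes}(a), the
sequence $\theta^kB_k$ increases up to $k=\lceil u/10\rceil$. Hence
$$X(n-\delta,u)\le c^*\max_k\theta^kB_k\le3c^*e^{-\delta u/(10n)}M.$$
After $l$ steps, split $T$ into two halves. Every shallow member contains
one of them. So the number of shallow members is at most
$$c^*M\min\bigl(1,\ 6e^{-\lfloor l/2\rfloor u/(10n)}\bigr).$$
The sum of these minima over $l\ge0$ is at most
$2+20(1+\ln6)n/u\le56n/u$. The loss in the first phase is therefore at most
$$\frac{u(u+2)}{2(0.95n)^2}\cdot\frac{56n}u\,c^*M\le0.0314c^*M.$$
At its end, fewer than $10^{-6}c^*M$ members are shallow.

\emph{Case (N).} Put $(L,\theta)=(2,\,0.751)$ if $u\ge120$, and
$(L,\theta)=(10^4,\,2\cdot10^{-4})$ otherwise. Use
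Proposition~\ref{prop:average}(b) until $r=\lceil n/L\rceil$. The fraction
lost is at most $u(u+2)L/(2n)$. This is at most $0.1$ if $L=2$, and at most
$0.072$ otherwise.

Now split $T$ into $L$ nearly equal parts. Every shallow member contains all
the parts but one, and $r+\lceil(n-r)/L\rceil\le\theta n$. The sequence
$\theta^kB_k$ grows by a factor of at least $29$ at each step. By
Lemmas~\ref{lem:rough} and~\ref{lem:sizes}(a), the number of shallow members
is at most
$$L(u+2)^2\sum_k\theta^kB_k\le3.2L(u+2)^2\theta^{\lfloor u/2\rfloor}M.$$
This is at most $0.004M$ if $L=2$, and at most $0.063M$ otherwise. Either
way at least $0.85M$ members are deep.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Shifted Complexes}

\begin{lemma}\label{lem:shifted}
Let $\cD$ be a shifted complex. Some Frankl family contains all but $0.05M$
members of $\cF(\cD)$ in case (W), and all but $0.08M$ in case (N). If
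$|\cF(\cD)|\ge\alpha M$, then $\cF(\cD)$ lies in a Frankl family.
\end{lemma}

\begin{proof}
The last claim follows from the first, together with
Lemma~\ref{lem:sizes}(c) and Corollary~\ref{cor:absorb}. In case (N), the
first claim follows from Lemmas~\ref{lem:walk} and~\ref{lem:sizes}(c).

Assume (W), and put $\epsilon=11/u\le1/900$. The \emph{weight} of a
collection of sets is the number of permutations with support in it, divided
by $M$. By Lemma~\ref{lem:sizes}(b), for fixed $z$ the sets with
$\phi_S(z)\le u-j$ have weight at most $\epsilon^j$.

Next fix $z$ and $z'=z+\ell$. Given $Y=S\cap(z,z']$, we have
$$|[z]\cup Y|+2\,|S\setminus([z]\cup Y)|
=\tfrac12\bigl(\phi_S(z)+\phi_S(z')-\ell\bigr).$$
There are $2^\ell$ choices of $Y$. So the sets with
$\phi_S(z)+\phi_S(z')\le2u+1$ have weight at most
$2^\ell\epsilon^{\lfloor\ell/2\rfloor}$.

Discard from $\cD$ the sets with $\min\phi_S\le u-2$. Also discard those
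with $\phi_S(z)+\phi_S(z')\le2u+1$ for some $z'\ge z+6$. In both cases
$z<u$, so the weight discarded is at most
$$u\epsilon^2+u\sum_{\ell\ge6}2^\ell\epsilon^{\lfloor\ell/2\rfloor}
\le13.4\epsilon.$$

Let $S,S'$ be remaining sets, and take $z$ from Lemma~\ref{lem:walk}. Both
minima lie in $\{u-1,u\}$, so $\phi_S(z),\phi_{S'}(z)\le u+1$. Hence $z$ is
within distance $5$ of every minimizer of $\phi_S$ or $\phi_{S'}$. So the
minimizers of all remaining sets lie among $11$ consecutive integers, at
most $6$ of each parity. Note that $\phi_S(z)\equiv z\pmod2$.

Discard the sets with minimum $u-1$, which have weight at most $6\epsilon$.
Discard those that attain the minimum $u$ twice, which have weight at most
$6\sum_{i\ge1}(4\epsilon)^i\le24.2\epsilon$. In all we have discarded weight
at most $43.6\epsilon<0.05$.

Each set that is left attains its minimum $u$ at a unique point. By
Lemma~\ref{lem:walk}, this point is the same for all of them. So the
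corresponding permutations lie in one Frankl family.
\end{proof}

\begin{corollary}\label{cor:c}
If $u\ge9999$, then $c(u)\le1.09$.
\end{corollary}

\begin{proof}
Let $u\ge9900$. Shifts preserve $|\cF(\cD)|$, so
Proposition~\ref{prop:loss}(a) and Lemma~\ref{lem:shifted} give
$c(u)\le1.05+0.032\max(c(u-1),c(u))$. Thus
$$c(u)-1.085\le0.032\max\bigl(0,\ c(u-1)-1.085\bigr).$$
Since $c(9899)\le2\cdot10^{12}$, the claim follows.
\end{proof}

\subsection{Undoing a Shift and a Compression}
In the next two lemmas, assume either (W) with $u\ge10^4$, or (N).

\begin{lemma}\label{lem:unshift}
Let $\cD'$ be a shift of a complex $\cD$, and suppose that
$|\cF(\cD')|\ge\alpha M$. If $\cF(\cD')$ lies in a Frankl family, then so
does $\cF(\cD)$.
\end{lemma}

\begin{proof}
Let $\cF(\cD')\subseteq\cA$; then $\cA$ is large. A cell $(a,b)$ with
$a\ne b$ lies in at most half of the members of $\cF(\cD')$, because taking
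the base at $(a,a)$ is injective on them. By Lemma~\ref{lem:count}, the core
of $\cA$ therefore lies on the diagonal. So $\cA$ consists of the
permutations whose support has at most $k$ points outside some set $Z$ of
size $z$.

Let $*$ denote interchanging the two points involved in the shift. If
$S\in\cD$, then $S$ or $S^*$ is in $\cD'$, and the same holds with $\cD$ and
$\cD'$ exchanged. Suppose that $\cF(\cD)$ lies in neither $\cA$ nor $\cA^*$.
Then there are supports $S_1\in\cD$ and $S_2^*\in\cD$ such that $S_1$ and
$S_2$ each have exactly $k+1$ points outside $Z$.

Since $\alpha>1-\beta$, Lemma~\ref{lem:count}(b) gives a set $Y\in\cD'$ that
contains $Z$ and exactly $k$ other points, none of them in $S_1\cup S_2$.
Now $Y$ or $Y^*$ is in $\cD$, but $|Y\cup S_1|=|Y^*\cup S_2^*|=u+1$. This is
a contradiction.
\end{proof}

\begin{lemma}\label{lem:uncompress}
Let $\cF$ be a maximal $T$-family, let $x$ be open, and suppose that
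$|\cF|,|\cF^x|\ge\alpha M$. If $\cF^x$ lies in a Frankl family, then so does
$\cF$.
\end{lemma}

\begin{proof}
Let $\cF^x\subseteq\cA$; then $\cA$ is large. All bases of members of $\cF$,
and all members in good fibers, lie in $\cA$. We distinguish three cases.

\emph{The cell $x$ is not in the core but touches a core cell.} By
Lemma~\ref{lem:count}(b), some extreme member of $\cA$ lies in $\cF^x$ and
contains that core cell. Its base is in $\cF^x$ but misses more than $k$
core cells. So this case is impossible.

\emph{The cell $x$ is free.} By Lemma~\ref{lem:sizes}(b), at most $|\cA|/m$
fibers contain members. By Lemma~\ref{lem:fiber},
$|\cF\cap\cA|\ge(\alpha-2/m)|\cA|$. In case (W),
Corollary~\ref{cor:absorb} gives $\cF\subseteq\cA$. In case (N), $x$ is the
only free cell and $m\ge3$, so $|\cF\cap\cA|>0.1|\cA|$. A member outside
$\cA$ cannot contain $x$, so it would contradict Lemma~\ref{lem:count}(a).

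\emph{The cell $x$ is in the core.} At most $0.001|\cA|$ members of $\cA$
miss $x$. So if $\cW$ is the set of bases of members of $\cF$ and $b$ is the
number of bad fibers, then $|\cF|\le|\cW|+0.001|\cA|+b$. In case (N) we use
$b\le|\cW|$. In case (W), Lemmas~\ref{lem:fiber} and~\ref{lem:sizes}(b) and
Corollary~\ref{cor:c} give $b\le0.001M$. Delete from $\cW$ the bases that
are not extreme. In both cases we are left with
$|\cW|\ge(1-\beta+0.01)|\cA|$.

For each $\rho\in\cW$, choose a member in its fiber, and call the mark of
this member the \emph{label} of $\rho$. The label is a cell of $\rho$. By
\eqref{eq:touch}, two bases that meet in exactly $t$ cells have touching
labels.

We claim that one line contains the labels of more than $(1-\beta)|\cA|$
bases. If all labels touch each other, then they lie on one line. Otherwise
take $\rho_1,\rho_2\in\cW$ whose labels do not touch, and let $f,f'$ be the
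two cells touching both labels. By Lemma~\ref{lem:count}(c), some
$\pi\in\cW$ meets each $\rho_i$ in exactly $t$ cells and contains no
non-core cell among $f,f'$. The label of $\pi$ must then be a core cell,
say $f$.

Let $\rho\in\cW$ contain $f$. By Lemma~\ref{lem:count}(c) again, some
$\pi'\in\cW$ contains $f$ and meets each of $\pi,\rho$ in exactly $t$ cells.
The label of $\pi'$ touches $f$ and lies in $\pi'$, so it equals $f$. In the
same way, the label of $\rho$ is $f$. At most $0.001|\cA|$ bases miss $f$,
so the claim follows.

For the bases in the claim, the chosen members are obtained by interchanging
that line with the parallel line through $x$. So they all lie in one
translate of $\cA$, and Corollary~\ref{cor:absorb} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both parts follow once we show that a maximal $t$-intersecting family
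$\cF_0$ with $|\cF_0|\ge0.99M$ lies in a Frankl family.

Suppose first that $u\ge4$. The hypotheses give either (W) with $u\ge10^4$,
or (N). By Proposition~\ref{prop:loss} and Corollary~\ref{cor:c}, there is a
compression sequence with $|\cF_l|\ge\alpha M$ for all $l$. Write
$\cF_n=\cF(\cD)$, and shift $\cD$ until it is shifted. The resulting family
lies in a Frankl family by Lemma~\ref{lem:shifted}. Applying
Lemma~\ref{lem:unshift} repeatedly, so does $\cF_n$. Applying
Lemma~\ref{lem:uncompress} repeatedly, so do $\cF_{n-1},\dots,\cF_0$.

It remains to treat $u\le3$. Suppose that no two members differ in exactly
three places. Then any two differ by a transposition, so by parity there are
at most two members, and they lie in a translate of $\cA_0$.

Otherwise $u=3$, and we may assume that the identity and $(1\,2\,3)$ are
members. Any member that moves a point outside $\{1,2,3\}$ has the form
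$(1\,2\,a)$, $(2\,3\,a)$ or $(3\,1\,a)$ with $a>3$. If there is none, then
$\cF_0$ lies in a translate of $\cA_0$. If there is one, we may assume by
symmetry that it is $(1\,2\,a)$. This permutation differs in at least four
places from $(1\,3)$, $(2\,3)$, $(1\,3\,2)$, and from all $(2\,3\,b)$ and
$(3\,1\,b)$ with $b>3$. So $\cF_0$ lies in
$\{\mathrm{id},(1\,2)\}\cup\{(1\,2\,b):b\ge3\}$, which is a translate of
$\cA_1$.
\end{proof}

\begin{remark}\label{rem:end}
The loss at shallow empty hexagons is what keeps this proof from reaching
all $n$. It already appears in $\Sigma_3$. Every even permutation there
meets every odd one, which gives two families of total size $6$. By
contrast, two nonempty families in $\Sigma_3$ whose members share a fixed
point across the families have total size at most $5$. So no argument that
applies equally to pairs of families can remove the loss. We have not
optimized the constants, but we do not expect that doing so would settle
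Conjecture~\ref{conj}.
\end{remark}

\end{document}
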